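# Symmetry and Grünbaum's equipartition problem in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every mass in $\mathbb R^4$ with an orientation-reversing affine symmetry can be cut into sixteen equal parts by four hyperplanes. We also construct a convex body with a circle of symmetries that has no such partition. This circle contains the reflection in a 2-plane, so Živaljević's equipartition theorem for such reflections is false. Together these results determine exactly which affine involutions, and more generally which affine maps of order dividing 8, force an equipartition.

## 1. Introduction

A *mass* is a nonzero finite Borel measure that vanishes on every affine hyperplane. An *equipartition* of a mass in $\mathbb R^n$ is a set of $n$ hyperplanes cutting it into $2^n$ equal parts. Grünbaum [G] asked whether every convex body, or every mass, has one.

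**Known results.** Every mass has an equipartition for $n\le3$ (Hadwiger [H]). This fails for $n\ge5$ (Avis [A]). For $n=4$ the following was known.

- Masses symmetric about a point or a hyperplane have equipartitions [Z, §5.2].
- The main theorem of Živaljević [Z, Theorem 5.1] asserts the same for masses symmetric about a 2-plane. Blagojević, Frick, Haase and Ziegler [BFHZ, §6] found an essential gap in its proof. To my knowledge the statement itself had not been decided.
- Soberón [S] recently constructed a smooth positive density with no equipartition, by perturbing a Gaussian. His theorem imposes no symmetry.

**New results.** We identify $\mathbb R^4$ with $\mathbb C^2$ and put
$$G=\{(z,w)\mapsto(e^{i\theta}z,\;e^{-2i\theta}w):\theta\in\mathbb R\}.$$

**Theorem 1.** *Every mass in $\mathbb R^4$ that is invariant under an orientation-reversing affine map has an equipartition. In particular, this holds for every mass symmetric about a line.*

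**Theorem 2.** *There are $G$-invariant convex bodies in $\mathbb R^4$ that cannot be cut into sixteen parts of equal volume by four hyperplanes. They can be taken arbitrarily close to the unit ball, with real-analytic boundary of positive curvature.*

Taking $\theta=\pi$ shows that these bodies are symmetric about the 2-plane $z=0$. So Theorem 2 strengthens Soberón's theorem and disproves [Z, Theorem 5.1].

Say that an affine map *forces an equipartition* if every mass invariant under it has one. The following is the sharp replacement for Živaljević's statement.

**Theorem 3.** *An affine map $g$ of $\mathbb R^4$ with $g^8=\mathrm{id}$ forces an equipartition if and only if it is not affinely conjugate to an element of $G$. In particular, the reflection in a proper affine subspace $L$ forces an equipartition if and only if $\dim L\neq2$.*

The reduction in Section 3 to five equations on $O(4)$ is Soberón's idea, adapted here from the Gaussian to the ball. The strategy of solving a degenerate system and then perturbing its zeros away also appears in [S]. The new ingredients in Theorem 2 are a quaternionic factorization of the equations and invariant perturbations of degrees five and nine. No computer calculation is used.

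**Notation.** For oriented hyperplanes with sign functions $s_0,\dots,s_3$, write $s_I=\prod_{k\in I}s_k$. The indicator of an orthant is $\prod_k(1\pm s_k)/2$ almost everywhere. Hence the hyperplanes equipartition $\mu$ if and only if
$$\int s_I\,d\mu=0\qquad\text{for all nonempty } I\subseteq\{0,1,2,3\}.$$

## 2. Symmetries that force an equipartition

The case of a line rests on a nonlinear form of simultaneous diagonalization.

**Lemma 4.** *Let $f_1,f_2:S^2\times S^2\to\mathbb R$ be continuous, symmetric, odd in each variable, and positive on the diagonal. Then there are $v_1,v_2,v_3\in S^2$ with $f_m(v_j,v_k)=0$ for $m=1,2$ and all $j\ne k$.*

*Proof.* Put $f_1^0(v,v')=v\cdot v'$ and $f_2^0(v,v')=v\cdot\operatorname{diag}(1,2,3)v'$. Let $f_m^t=(1-t)f_m^0+tf_m$. The six numbers $f_m^t(v_j,v_k)$, $j<k$, define a map $\Phi_t:(S^2)^3\to\mathbb R^6$. It is equivariant for the group $\mathcal B$ of signed permutations of the three vectors.

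The group $\mathcal B$ acts freely on the open set $\Omega=\{v_j\ne\pm v_k\text{ for }j\neq k\}$. Since $f_m^t(v,\pm v)\ne0$, the zero set of the whole homotopy is a **compact** subset of $\Omega\times[0,1]$. We regard $\Phi_t$ as a section of a rank 6 bundle over the 6-manifold $\Omega/\mathcal B$.

The zeros of $\Phi_0$ are the orthonormal eigenbases of $\operatorname{diag}(1,2,3)$, and they form one orbit. This zero is nondegenerate. Indeed, for $v_j=e_j+\sum_{k\ne j}x_{jk}e_k$ the linearized equations are $x_{jk}+x_{kj}=0$ and $kx_{jk}+jx_{kj}=0$, which force $x=0$.

Suppose $\Phi_1$ has no zero. Perturb the homotopy near its compact zero set, keeping the ends fixed, to make it smooth there and transverse to zero. Its zero set in $(\Omega/\mathcal B)\times[0,1]$ is then a compact 1-manifold with exactly one boundary point, which is impossible. ∎

**Lemma 5.** *Reflections in a point, a line or a hyperplane force an equipartition. So do the maps $(z,w)\mapsto(iz,w)$ and $(z,w)\mapsto(iz,\bar w)$.*

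*Proof. Point and hyperplane.* These are the known cases. Take the point to be $0$, or the hyperplane to be $x_3=0$. Project the part of $\mu$ in $\{x_3>0\}$ onto $\{x_3=1\}$, radially in the first case and orthogonally in the second. Equipartition the image by Hadwiger's theorem. The three planes pull back to three hyperplanes, and $x_3=0$ is the fourth.

*Line.* Let $\mu$ be invariant under $(y,x_3)\mapsto(-y,x_3)$, where $y\in\mathbb R^3$. Choose a bisecting hyperplane $x_3=t$. Let $\nu_1,\nu_2$ be the projections to $\mathbb R^3$ of the two halves of $\mu$. Apply Lemma 4 to
$$f_m(v,v')=\int\operatorname{sgn}(v\cdot y)\operatorname{sgn}(v'\cdot y)\,d\nu_m(y).$$
For the three planes $v_j^\perp$, every product of two signs has $\nu_m$-integral zero. So does every product of one or three signs, because $\nu_m$ is centrally symmetric. Thus the hyperplanes $v_j^\perp\times\mathbb R$ and $x_3=t$ equipartition $\mu$.

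*The maps of order four.* Call the map $g$. We may assume that $\mu$ has full support. To see this, add a small multiple of the standard Gaussian and let the multiple tend to zero. Oriented hyperplanes, together with the two at infinity, form the compact space $S^4$, and the equations pass to the limit by dominated convergence.

First choose two lines in the $w$-plane, with signs $s_0,s_1$, that quarter the projection of $\mu$. If $g=(iz,w)$, any such pair will do.

If $g=(iz,\bar w)$, we want $g$ to exchange $s_0$ and $s_1$. Take $s_{0},s_1=\operatorname{sgn}(\operatorname{Re}(e^{\mp i\psi}w)-t(\psi))$, where $t(\psi)$ is the unique bisecting value. It depends continuously on $\psi$. We have $s_1=s_0$ at $\psi=0$ and $s_1=-s_0$ at $\psi=\pi/2$. So $\int s_0s_1\,d\mu=0$ for some $\psi$.

Now put $s_2=\operatorname{sgn}\operatorname{Re}(e^{-i\theta}z)$ and $s_3=\operatorname{sgn}\operatorname{Im}(e^{-i\theta}z)$. Invariance under $g^2$ kills every integral containing exactly one of $s_2,s_3$. The map $g$ negates $s_2s_3$, which finishes the first case.

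In the second case the integrals of $s_2s_3$, $s_0s_1s_2s_3$ and $(s_0+s_1)s_2s_3$ vanish. The remaining integral $\int s_0s_2s_3\,d\mu$ changes sign when $\theta$ increases by $\pi/2$, so it vanishes for some $\theta$. ∎

**Proof of Theorem 1.** Consider the affine functions $\ell$ with $\mu\{|\ell|\le1\}\ge\mu(\mathbb R^4)/2$. They form a neighbourhood of $0$ because $\mu$ is finite. This neighbourhood is bounded because hyperplanes are null. The affine symmetry group of $\mu$ preserves it and is closed, so the group is compact. After an affine change of coordinates it therefore lies in $O(4)$.

In suitable coordinates the given symmetry is $g(z,w)=(\xi z,\bar w)$ with $|\xi|=1$. If $\xi$ has infinite order, odd powers of $g$ accumulate at the hyperplane reflection $(z,\bar w)$. If $\xi$ has order $n$, there are three cases:

- If $n$ is odd, $g^n$ is a hyperplane reflection.
- If $n\equiv2\pmod4$, then $g^{n/2}=(-z,\bar w)$ is a line reflection.
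- If $4\mid n$, then $g^{n/4}$ or its inverse is $(iz,w)$ or $(iz,\bar w)$.

In every case Lemma 5 applies. ∎

**Proof of Theorem 3, assuming Theorem 2.** Conjugates of elements of $G$ do not force an equipartition, by Theorem 2.

For the converse, Theorem 1 lets us assume that $g$ preserves orientation. After conjugation, $g=(\xi_1z,\xi_2w)$, where $\xi_1,\xi_2$ have orders $n_1\ge n_2$ in $\{1,2,4,8\}$. If $n_1=n_2>1$, a power of $g$ is $-\mathrm{id}$. If $n_1\ge4n_2$, a power of $g$ is $(iz,w)$. Lemma 5 covers both cases.

Otherwise $g=\mathrm{id}$ or $n_1=2n_2$. Then $\xi_2=\xi_1^{\pm2}$, since $n_2\in\{1,2,4\}$. So $g\in G$, possibly after replacing $w$ by $\bar w$. ∎

The rest of the paper proves Theorem 2.

## 3. Perturbing the ball

A *frame* is an orthonormal basis $q=(q_0,\dots,q_3)$ of $\mathbb R^4$. Let $s_k(x)=\operatorname{sgn}(q_k\cdot x)$. For a real polynomial $f$ define
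$$V_f(q)=\sum_{k=0}^3\Big(\int_{S^3}f\prod_{j\ne k}s_j\Big)q_k,\qquad W_f(q)=\int_{S^3}f\,s_0s_1s_2s_3 .$$
Two frames are *equivalent* if they differ by a signed permutation of their vectors. Such a permutation multiplies $(V_f,W_f)$ by the product of its signs.

**Proposition 6.** *Suppose $(V_f,W_f)$ vanishes at no frame. Then for all small $\tau>0$,*
$$K_\tau=\{rx:\ x\in S^3,\ 0\le r\le(1+\tau f(x))^{1/4}\}$$
*is a convex body with analytic boundary of positive curvature and with no equipartition.*

*Proof.* The boundary is analytic and tends to $S^3$ in $C^2$, which gives convexity and positive curvature. Let $\mathbb B$ be the unit ball. All constants below depend only on $f$.

Suppose the signs $\tilde s_k=\operatorname{sgn}(v_k\cdot x-t_k)$, with $|v_k|=1$, equipartition $K_\tau$. Then $\int_{\mathbb B}\tilde s_I=O(\tau)$ for all $I\neq\emptyset$. Singletons give $t_k=O(\tau)$. For pairs we then have
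$$\int_{\mathbb B}\tilde s_j\tilde s_k=\tfrac2\pi\operatorname{vol}(\mathbb B)\arcsin(v_j\cdot v_k)+O(\tau),$$
so $v_j\cdot v_k=O(\tau)$. Hence there is a frame $q$ with $q_k-v_k=O(\tau)$.

Use the coordinates $y_k=q_k\cdot x$, and write $\tilde s_k=s_k+d_k$. Within $2\mathbb B$, the function $d_k$ is supported in a slab $|y_k|=O(\tau)$.

Let $|I|\ge3$ and expand $\int_{\mathbb B}\prod_{k\in I}(s_k+d_k)$. The term with no $d_k$ is zero. Terms with two or more factors $d_k$ are $O(\tau^2)$.

For a term with a single factor $d_k$, write the $k$-th hyperplane as $y_k=\ell(y')$. Here $y'$ denotes the other three coordinates, and $\ell$ is affine with coefficients $O(\tau)$. Integrating over $y_k$ gives
$$-2\int_{|y'|\le1}\ell(y')\prod_{j\in I\setminus\{k\}}\operatorname{sgn}y_j\;dy'+O(\tau^2).$$
The error comes from the set where $|\ell(y')|^2>1-|y'|^2$. The displayed integral is zero, since $\ell$ is affine and there are at least two sign factors. Thus $\int_{\mathbb B}\tilde s_I=O(\tau^2)$.

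For $x\in S^3$ outside a set of measure $O(\tau)$, we have $\tilde s_I(rx)=s_I(x)$ for all $r\in[\frac12,2]$. Polar coordinates therefore give
$$0=\int_{K_\tau}\tilde s_I=\frac\tau4\int_{S^3}fs_I+O(\tau^2)\qquad(|I|\ge3).$$
So $(V_f,W_f)(q)=O(\tau)$. For small $\tau$ this contradicts the hypothesis, since $O(4)$ is compact. ∎

### An algebraic form of $V_f$ and $W_f$

Let $\mathrm{He}_n$ be the monic Hermite polynomials for a standard Gaussian variable $t$. Then $\mathbb E\,\mathrm{He}_n(t)=0$ for $n>0$. Integration by parts gives $\mathbb E[\mathrm{He}_n(t)\operatorname{sgn}t]=\sqrt{2/\pi}\,m_n$, where $m_n=0$ for even $n$ and $m_n=\mathrm{He}_{n-1}(0)$ for odd $n$. In particular,
$$m_1=1,\qquad m_3=-1,\qquad m_5=3,\qquad m_7=-15.$$

Given a polynomial $F$ and a frame $q$, expand $F(\sum t_jq_j)$ and make three definitions.

- $\langle F\rangle$ is the coefficient of $t_0t_1t_2t_3$.
- $L_k(F)$ is obtained by setting $t_k=0$ and replacing each monomial with exponents $(l,m,n)$ in the other three variables by $m_lm_mm_n$.
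- For real $F$, put $U_F(q)=\sum_kL_k(F)q_k$.

Let $F$ be the sum of a real odd polynomial and a real quartic form $Q$. The operator $e^{-\Delta/2}$ commutes with $O(4)$ and sends $\prod t_j^{n_j}$ to $\prod\mathrm{He}_{n_j}(t_j)$. By rescaling the homogeneous components of $e^{-\Delta/2}F$, we get a polynomial $f$ with
$$\int_{S^3}fs_I=\mathbb E\big[(e^{-\Delta/2}F)\,s_I\big]$$
for all $q$ and $I$. Consequently
$$V_f=(2/\pi)^{3/2}U_F,\qquad W_f=(2/\pi)^2\langle Q\rangle.\tag{1}$$
If $F$ is $G$-invariant, so is $f$.

For a real quintic form $P$ we have
$$U_{6P+\Delta P}=\langle\nabla P\rangle,\tag{2}$$
where $\langle\cdot\rangle$ is applied componentwise. To see this, fix $k$ and let $p_j$ be the coefficient of $t_j^2\prod_{l\ne k}t_l$ in $P$. Then
$$L_k(P)=-\sum_{j\ne k}p_j,\qquad L_k(\Delta P)=6\sum_{j\ne k}p_j+2p_k,\qquad \langle\partial P/\partial t_k\rangle=2p_k.$$

### The perturbation

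Let $\alpha,\gamma$ be complex numbers of modulus one, to be fixed in Section 6. Put
$$P=\operatorname{Re}\big(z^2w\,(|w|^2+\varepsilon\alpha|z|^2)\big),\qquad H=\operatorname{Re}(\gamma z^6w^3),\qquad Q=(|w|^2-|z|^2)^2.$$
All three are $G$-invariant. Take $F=6P+\Delta P+\varepsilon H+Q$. By (1), (2) and Proposition 6, Theorem 2 follows from the next statement.

**Proposition 7.** *For suitable $\alpha,\gamma$ and all small $\varepsilon>0$, no frame satisfies*
$$\langle\nabla P\rangle+\varepsilon U_H=0,\qquad\langle Q\rangle=0.\tag{3}$$

The solution set of (3) is invariant under equivalence, so it suffices to consider positively oriented frames.

## 4. Factoring the equations

Identify $x=(z,w)=(x_0+ix_1,\,x_2+ix_3)$ with the quaternion $z+w\mathbf j$. The map $v\mapsto xv\bar x$ on imaginary quaternions has matrix
$$R(x)=\begin{pmatrix}x_0^2+x_1^2-x_2^2-x_3^2&2(x_1x_2-x_0x_3)&2(x_1x_3+x_0x_2)\\2(x_1x_2+x_0x_3)&x_0^2-x_1^2+x_2^2-x_3^2&2(x_2x_3-x_0x_1)\\2(x_1x_3-x_0x_2)&2(x_2x_3+x_0x_1)&x_0^2-x_1^2-x_2^2+x_3^2\end{pmatrix}.$$

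For a positive frame, $\sum t_kq_k=At\bar B$ with unit quaternions $A,B$ that are unique up to a common sign. Define column vectors
$$h=R(A)^T(1,0,0)^T,\qquad \zeta=R(A)^T(0,-i,1)^T,$$
$$h'=R(B)^T(-1,0,0)^T,\qquad \zeta'=R(B)^T(0,i,1)^T.$$
They depend continuously on $q$. Both $(h,\operatorname{Re}\zeta,\operatorname{Im}\zeta)$ and $(h',\operatorname{Re}\zeta',\operatorname{Im}\zeta')$ are positive orthonormal bases of $\mathbb R^3$.

At $x=\sum t_kq_k$ we have $R(x)=R(A)R(t)R(B)^T$. Reading off the matrix gives
$$\begin{aligned}2z^2&=\zeta^TR(t)\zeta', & 2zw&=\zeta^TR(t)h',\\ 2z\bar w&=h^TR(t)\zeta', & |w|^2-|z|^2&=h^TR(t)h'.\end{aligned}\tag{4}$$

Index the coordinates of $\mathbb C^3$ by $0,1,2$, and multiply vectors coordinatewise. Put
$$\mathbf 1=(1,1,1),\qquad\omega=e^{2\pi i/3},\qquad v^\pm=\sum_k\omega^{\pm k}v_k,\qquad\kappa=-2i/\sqrt3,$$
and define
$$[v,v']=-2\det(\mathbf 1,v,v')=\kappa\,(v^+v'^--v^-v'^+).$$
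This form is nondegenerate on the plane $\Pi=\{v:\sum v_k=0\}$.

Among products of two entries of $R(t)$, only the squares of off-diagonal entries contain $t_0t_1t_2t_3$. The coefficient is $-8$ for $R_{k,k+1}^2$ and $+8$ for $R_{k+1,k}^2$, with indices mod 3. Hence
$$\big\langle (v^TR(t)v')\,(y^TR(t)y')\big\rangle=4\,[vy,\,v'y'].\tag{5}$$

Define three vectors in $\Pi$ by
$$a=\zeta^2,\qquad b=\zeta h,\qquad c=h^2-\tfrac13\mathbf 1,$$
and define $a',b',c'$ likewise from $h',\zeta'$. Multiples of $|x|^2$ contain no term $t_0t_1t_2t_3$. So (4) and (5) give
$$\langle z^3w\rangle=[a,b'],\qquad\langle z^2w^2\rangle=[a,c'],\qquad\langle Q\rangle=4[c,c'],$$
$$\langle z^2|w|^2\rangle=-\langle z^2|z|^2\rangle=[b,b'],\qquad\langle zw|w|^2\rangle=-\langle zw|z|^2\rangle=[b,c'].$$

As a vector in $\mathbb C^2$, the gradient is $\nabla P=(\overline{2\partial_zP},\,2\partial_{\bar w}P)$, where
$$2\partial_zP=2zw|w|^2+\varepsilon(3\alpha zw|z|^2+\bar\alpha\bar z^3\bar w),$$
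$$2\partial_{\bar w}P=z^2w^2+2\bar z^2|w|^2+\varepsilon\bar\alpha\bar z^2|z|^2.$$
Write $U_H(q)=(\overline{X(q)},\,Y(q))\in\mathbb C^2$. System (3) becomes
$$(2-3\varepsilon\alpha)[b,c']+\varepsilon\bar\alpha\,\overline{[a,b']}+\varepsilon X=0,\tag{E1}$$
$$[a,c']+(2-\varepsilon\bar\alpha)\,\overline{[b,b']}+\varepsilon Y=0,\tag{E2}$$
$$[c,c']=0.\tag{E3}$$

### The solutions for $\varepsilon=0$

Put $d=\mathbf 1/\sqrt3$ and $e=(1,\omega,\omega^2)$. Define two sets of positive frames:
$$T_1=\{h=(1,0,0),\ h'=d\},\qquad T_2=\{h=h'=d\}.$$
On these sets there are complex numbers $u,u'$ of modulus one with
$$\zeta=u\,(0,1,i)\ \text{ on }T_1,\qquad\zeta=\sqrt{2/3}\,u\,e\ \text{ on }T_2,\qquad\zeta'=\sqrt{2/3}\,u'e\ \text{ on both}.$$

The vectors $h,h'$ determine $A,B$ up to left multiplication by unit complex numbers. So each $T_j$ is a single orbit of the torus $\{\operatorname{diag}(e^{i\theta},e^{i\varphi})\}$. By (4), the torus acts by
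$$u\mapsto e^{i(\theta+\varphi)}u,\qquad u'\mapsto e^{i(\theta-\varphi)}u'.\tag{6}$$

**Lemma 8.** *For $\varepsilon=0$, every solution of (3) is equivalent to a frame in $T_1\cup T_2$.*

*Proof.* Suppose first that $c'\ne0$. By (E1) and (E3), both $b$ and $c$ are multiples of the real vector $c'$. Choose a nonzero real $n\in\Pi$ orthogonal to $c'$. Then $\zeta\cdot(nh)=0$ and $h\cdot(nh)=0$, so $nh=0$.

Since $n$ has at least two nonzero entries, $h$ is a signed coordinate vector. Thus $b=0$. Up to a permutation of coordinates, $a$ is a nonzero multiple of $(0,1,-1)$, and $c,c'$ are nonzero multiples of $(2,-1,-1)$. Then $[a,c']\ne0$, contradicting (E2).

Hence $c'=0$, that is, all $h_k'^2=\frac13$.

If $t\mapsto A_0t\bar B_0$ is a signed permutation, replacing $(A,B)$ by $(AA_0,BB_0)$ gives an equivalent frame. This provides two kinds of moves.

- Taking $A_0,B_0\in\{1,\mathbf i,\mathbf j,\mathbf k\}$ changes an even number of signs in $h$ and, independently, in $h'$.
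- Taking $A_0=B_0$ applies any signed permutation matrix of determinant one to both $h$ and $h'$.

We may therefore assume $h'=d$. Now (E2) says that $b\in\mathbb Ce$, so $|b_k|^2=h_k^2(1-h_k^2)$ is independent of $k$.

If $h_j^2\ne h_k^2$ for some $j,k$, then $h_j^2+h_k^2=1$. The third coordinate of $h$ vanishes, so $b=0$ and $h$ is a signed coordinate vector. A cyclic permutation and a sign change bring the frame into $T_1$.

Otherwise all $h_k^2=\frac13$, and we may assume $h=\pm d$. If $h=-d$, then $b$ is a nonzero multiple of $\bar e$, which is excluded. So the frame lies in $T_2$. ∎

## 5. The term of degree nine on the two tori

**Lemma 9.** *There are complex constants $N,M$, independent of $\gamma$, with $|N|=\frac{64}{3\sqrt6}$ and $|M|=\frac8{27\sqrt3}$, such that:*

*(a) on $T_1$, we have $X=\gamma Nu^4u'$;*

*(b) on $T_2$, we have $X=0$ and $u^4u'^2\,Y=M\bar\gamma\,(94+34\chi)$, where $\chi$ is a function of modulus one.*

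*Proof.* Write $L_k=L_k(z^6w^3)$, computed at a base frame $q$. For $g=\operatorname{diag}(e^{i\theta},e^{i\varphi})$ the definitions give
$$U_H(gq)=g\sum_k\operatorname{Re}(\Gamma L_k)\,q_k,\qquad\Gamma=\gamma e^{i(6\theta+3\varphi)}.\tag{7}$$

**(a)** Let $\eta=e^{i\pi/4}$. Choose $C,S>0$ with $C^2+S^2=1$ and $S^2-C^2=1/\sqrt3$. Then
$$C^2S^2=\tfrac16,\qquad C^4+S^4=\tfrac23,\qquad C^8+S^8=\tfrac7{18}.$$
The choice $A=1$, $\bar B=C+S\bar\eta\,\mathbf j$ gives $h=(1,0,0)$ and $h'=d$. Applying $\operatorname{diag}(1,\eta)$, we see that $T_1$ contains the frame
$$q=(p,\,ip,\,p',\,ip'),\qquad p=(C,S),\quad p'=\eta\,(-S,C).$$
In this frame,
$$z^6w^3=\sum_n\beta_n\eta^n(t_0+it_1)^{9-n}(t_2+it_3)^n,\qquad\text{where }\sum_n\beta_ny^n=(C-Sy)^6(S+Cy)^3.$$
The substitution $t_2^jt_3^k\mapsto m_jm_k$ sends $(t_2+it_3)^n$ to $2i$ for $n=2$, to $16i$ for $n=6$, and to $0$ for every other $n\le9$. Hence
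$$L_1=30\beta_2-16\beta_6,\qquad L_3=-\eta(30\beta_7-16\beta_3),\qquad L_0=-iL_1,\qquad L_2=-iL_3.$$
The sum in (7) is therefore $i\,\overline{\Gamma L_1}\,p+i\,\overline{\Gamma L_3}\,p'$. Its first coordinate is
$$i\bar\Gamma\,\big(30(C\beta_2+S\beta_7)-16(C\beta_6+S\beta_3)\big).$$
The binomial theorem gives
$$\begin{aligned}C\beta_2+S\beta_7&=CS\big(3(C^8+S^8)-18C^2S^2(C^4+S^4)+30C^4S^4\big)=0,\\ C\beta_6+S\beta_3&=CS\big(C^8+S^8-38C^2S^2(C^4+S^4)+90C^4S^4\big)=-\tfrac43CS.\end{aligned}$$
Thus $X(gq)=-\frac{64i}{3\sqrt6}\,\gamma\,e^{i(5\theta+3\varphi)}$. By (6), $u^4u'$ is a unimodular constant times $e^{i(5\theta+3\varphi)}$. This proves (a).

**(b)** Let $r=\sqrt{2/3}$ and consider the frame
$$q_k=(r\omega^k,\,1/\sqrt3)\quad(k=0,1,2),\qquad q_3=(0,i).$$
The map $(z,w)\mapsto(\omega z,w)$ permutes its vectors, so $\langle zw|w|^2\rangle=\langle z^2w^2\rangle=\langle z^2|w|^2\rangle=0$. The map $(z,w)\mapsto(z,\bar w)$ negates $q_3$ and fixes the other vectors, so $\langle Q\rangle=0$. Hence $q$ solves (3) for $\varepsilon=0$.

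Multiplication by $i$ permutes the four axes of every frame in $T_1$, but not those of $q$. By Lemma 8, $q$ is equivalent to a frame in $T_2$. So we may compute on the torus orbit of $q$, at the cost of one fixed sign.

In this frame $z=rZ$ and $w=\Sigma/\sqrt3+it_3$, where
$$Z=t_0+\omega t_1+\omega^2t_2,\qquad\Sigma=t_0+t_1+t_2.$$

By cyclic symmetry $L_0=L_1=L_2$. To compute $L_2$, set $t_2=0$. The part of $w^3$ odd in $t_3$ is then $i(t_0+t_1)^2t_3-it_3^3$. The coefficients of the successive odd powers of $t_1$ are

- $6\omega,\ 20,\ 6\omega^2$ in $(t_0+\omega t_1)^6$;
- $2+6\omega,\ \ 20+6\omega+30\omega^2,\ \ 20+30\omega+6\omega^2,\ \ 2+6\omega^2$ in $(t_0+\omega t_1)^6(t_0+t_1)^2$.

The first list has weights $3,1,3$ and weighted sum $2$. The second has weights $-15,-3,-3,-15$ and weighted sum $18$. Therefore
$$L_0=L_1=L_2=20\,i\,r^6.$$

For $L_3$ we need the monomials of $Z^6\Sigma^3$ with three odd exponents. Their coefficients are unchanged by cyclic permutations and conjugated by transpositions.

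| exponents | coefficient | real part | number of monomials | weight |
|---|---|---|---|---|
| $(7,1,1)$ | $30+18\omega+18\omega^2+6$ | $18$ | $3$ | $-15$ |
| $(5,3,1)$ | $150+198\omega+156\omega^2$ | $-27$ | $6$ | $-3$ |
| $(3,3,3)$ | $60+540(\omega+\omega^2)+540$ | $60$ | $1$ | $-1$ |

The weighted sum is $-810+486-60=-384$. Hence $L_3=-128r^6/\sqrt3$.

Since $q_0+q_1+q_2=(0,\sqrt3)$, formula (7) gives $X=0$ and
$$Y=-\frac{ir^6}{\sqrt3}e^{i\varphi}\big(128\operatorname{Re}\Gamma-60i\operatorname{Im}\Gamma\big)=-\frac{ir^6}{\sqrt3}\,\bar\gamma\,e^{-i(6\theta+2\varphi)}\,(94+34\Gamma^2).$$
By (6), $u^4u'^2$ is a unimodular constant times $e^{i(6\theta+2\varphi)}$. As $r^6=8/27$, this proves (b). ∎

## 6. Proof of Proposition 7

Note that $|M/(2\kappa)|=2/27$. Fix first $\gamma$ and then $\alpha$, both of modulus one, by
$$i\gamma N=|N|,\qquad-\frac{\alpha\bar\gamma M}{2\kappa}=\frac{2i}{27}.\tag{8}$$

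Suppose (E1)–(E3) have solutions for a sequence $\varepsilon\downarrow0$. By compactness and Lemma 8, we may pass to a subsequence and apply a fixed signed permutation so that the solutions converge to a frame $q^*\in T_1\cup T_2$. Let $u,u'$ be the parameters of $q^*$, and put $\lambda=u^3u'$. All asymptotic notation refers to this sequence. In both cases,
$$b'^+\to0,\qquad b'^-\to\sqrt2\,u'.$$

### Case 1: $q^*\in T_1$

Here $c\to(1,0,0)-\frac13\mathbf 1\neq0$ and $a\to u^2(0,1,-1)$. By (E3), $c'=\rho c$ with $\rho$ real and $\rho\to0$.

Put $\delta=h_1-ih_2$, which tends to $0$. Since $b=\zeta h$ has coordinate sum zero,
$$b=u\,(-h_1-ih_2,\ h_1,\ ih_2)+o(|\delta|).$$
It follows that $\kappa b^+=u(\delta+i\sqrt3\,\bar\delta)+o(|\delta|)$. Using also $[v,(1,0,0)]=2(v_1-v_2)$, we find
$$[b,c']=2u\rho\delta+o(|\rho\delta|),\qquad[a,c']=4u^2\rho+o(|\rho|),$$
$$[b,b']=\sqrt2\,uu'(\delta+i\sqrt3\,\bar\delta)+o(|\delta|),\qquad\big|[a,b']\big|\to2\sqrt2.$$

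The conjugate of (E2) now reads
$$\delta+i\sqrt3\,\bar\delta=-\sqrt2\,\rho\bar\lambda+o(|\rho|+|\delta|)+O(\varepsilon).$$
The real-linear map $\delta\mapsto y=\delta+i\sqrt3\,\bar\delta$ has inverse $y\mapsto(i\sqrt3\,\bar y-y)/2$. Therefore
$$\delta=\frac\rho{\sqrt2}\,(\bar\lambda-i\sqrt3\,\lambda)+o(|\rho|)+O(\varepsilon).$$

Substitute this into (E1) and multiply by $i\bar u\bar\lambda$. By Lemma 9(a) and (8), we have $i\bar u\bar\lambda X\to|N|$. We obtain
$$2\sqrt2\,(\sqrt3+i\bar\lambda^2)\,\rho^2+\varepsilon\big(|N|+i\bar u\bar\lambda\bar\alpha\,\overline{[a,b']}\big)=o(\rho^2+\varepsilon).$$
The real part of the left side is at least
$$2\sqrt2\,(\sqrt3-1)\,\rho^2+\Big(\frac{64}{3\sqrt6}-2\sqrt2-o(1)\Big)\varepsilon.$$
Both coefficients are eventually bounded below by a positive constant. This is a contradiction.

### Case 2: $q^*\in T_2$

Put $D=c^+$ and $D'=c'^+$. Both tend to $0$. Since $c,c'$ are real, $c^-=\bar D$ and $c'^-=\bar D'$. Also
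$$a^+\to2u^2,\qquad a^-\to0,\qquad b^+\to0,\qquad b^-\to\sqrt2\,u,$$
and the same holds with primes.

For $v,y\in\Pi$ we have $3\sum v_ky_k=v^+y^-+v^-y^+$. So the identity $\sum b_k^2=\sum a_kc_k$ becomes $2b^+b^-=a^+\bar D+a^-D$. This and its primed version give
$$b^+=\frac{u\bar D}{\sqrt2}+o(|D|),\qquad b'^+=\frac{u'\bar D'}{\sqrt2}+o(|D'|).$$
Hence
$$[b,c']=-\sqrt2\,\kappa uD'+o(|D'|),\qquad[a,c']=2\kappa u^2\bar D'+o(|D'|),$$
$$[b,b']=\kappa uu'(\bar D-\bar D')+o(|D|+|D'|),\qquad[a,b']\to2\sqrt2\,\kappa u^2u'.$$

Recall that $\bar\kappa=-\kappa$, and that $X\to0$ by Lemma 9(b). Equation (E1) gives
$$D'=-\varepsilon\bar\alpha\bar\lambda+o(\varepsilon).$$
Equation (E2) then gives $D=O(\varepsilon)$, and more precisely
$$D-D'=\lambda\bar D'+\frac{\varepsilon\,uu'\,Y(q^*)}{2\kappa}+o(\varepsilon).$$

Equation (E3) says that $\operatorname{Im}(D\bar D')=0$, or equivalently $\operatorname{Im}\big((D-D')\bar D'\big)=0$. Divide by $\varepsilon^2$ and pass to the limit. Using Lemma 9(b) and (8), we get
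$$0=\operatorname{Im}\Big(\alpha^2\lambda^3-\frac{\alpha\,u^4u'^2\,Y(q^*)}{2\kappa}\Big)=\operatorname{Im}\Big(\alpha^2\lambda^3+\frac{2i}{27}(94+34\chi)\Big)\ \ge\ -1+\frac{120}{27}\ >\ 0.$$
This contradiction proves Proposition 7, and with it Theorems 2 and 3. ∎
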